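\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Cr}{C^*_r(\mathbb{F}_2)}

\begin{document}

\title[Popa algebras inside $E\otimes R$]{Popa algebras inside $E\otimes R$ and their II$_1$ factor representations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
N.~P.~Brown proved that a residually finite dimensional C$^*$-algebra $E$ embeds, almost preserving traces, into a Popa algebra whose GNS representations include those of $E$ tensored with the hyperfinite II$_1$ factor $R$. We give a short proof by writing the Popa algebra down as a subalgebra of $E\otimes R$. The traces are then obtained by restriction, and no intertwining argument is needed. We also obtain:
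\begin{enumerate}
\item Brown's exact Popa algebra of real rank zero which is not tracially AF, without Kirchberg's theorem on subquotients of the CAR algebra.
\item An identification of the whole tracial space of the Popa algebra with that of $E$.
\end{enumerate}
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Since Murray and von Neumann \cite{MvN} it has been known that a II$_1$ factor with enough finite dimensional subalgebras must be the hyperfinite factor $R$. In \cite{popa} Popa found an internal finite dimensional approximation property shared by all simple, unital, quasidiagonal C$^*$-algebras of real rank zero. He asked whether it forces their II$_1$ factor representations to be hyperfinite as well. Brown showed in \cite{brown} that it does not, and that every McDuff factor occurs. The purpose of this note is to give an elementary proof of the theorem behind that answer.

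\vspace{2mm}
\noindent{1.1. \bf Popa Algebras and Their Traces}

\begin{defn}\label{def:popa}
Let $A$ be a separable, unital, simple C$^*$-algebra. It is a {\em Popa algebra} if, given a finite set $\mathfrak F\subset A$ and $\varepsilon>0$, one can find a finite dimensional C$^*$-subalgebra $F\subset A$ with unit $p\neq0$ such that $\|pa-ap\|\le\varepsilon$ and $\operatorname{dist}(pap,F)\le\varepsilon$ for all $a\in\mathfrak F$.
\end{defn}

The main theorem of \cite{brown}, numbered 2.5.1 there and \ref{thm:main} here, starts with a residually finite dimensional algebra $E$. It produces a Popa algebra $A$, an increasing union of matrix algebras over $E$, such that each trace $\tau$ on $E$ almost extends to a trace $\gamma$ on $A$ with
$$\pi_\gamma(A)''\cong R\,\bar\otimes\,\pi_\tau(E)''.$$

Brown defines $A$ as an abstract inductive limit and then takes three further steps. He estimates traces along the composed connecting maps and obtains $\gamma$ as a weak-$*$ cluster point. He next constructs projections in $\pi_\gamma(A)''$ and identifies the resulting cut-downs of the building blocks, together with the inclusions between them. Finally he compares these inclusions with those defining $\pi_\tau(E)''\bar\otimes R$, using a von Neumann algebra version of Elliott's intertwining argument \cite[Theorem 2.3.1]{brown}.

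We replace these steps by one formula, \eqref{eq:rho}, which places $A$ inside the minimal tensor product $E\otimes R$ before any trace is chosen. Then $\gamma$ is the restriction of $\tau\otimes\tr$, and the isomorphism above becomes an equality of von Neumann algebras on $L^2(E,\tau)\otimes L^2(R)$. Beyond the description of $R$ as an infinite tensor product, the proof uses only the GNS construction and two textbook facts about ideals.

\vspace{2mm}
\noindent{1.2. \bf Earlier Work}

The underlying inductive system is not new. It is of the type introduced by Goodearl \cite{goodearl} for abelian algebras and by Dadarlat \cite{dadarlat} for residually finite dimensional ones. As in \cite{brown}, the finite dimensional blocks are given summable traces, and our projections $q_n$ are the counterparts of Brown's $Q^{(i)}$. The closest relative of \eqref{eq:rho} is the formula for finite compositions of connecting maps in \cite[Section 4]{brown:unique}. That paper studies a variant of the system, and finds a non-hyperfinite subalgebra of the weak closure rather than identifying the closure. Our observation is that the {\em infinite} composition makes sense in $E\otimes R$, and that the theorem can be read off from it.

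An expanded account of \cite{brown} appeared as \cite{brown:memoir}, and the intertwining method was used again by Brown and Dykema \cite{BD} for free group factors. We know of no earlier proof of Theorem \ref{thm:main} which avoids it.

\vspace{2mm}
\noindent{1.3. \bf Applications}

Brown used his theorem to answer questions of Popa and Lin with an exact Popa algebra which has real rank zero and good K-theory but is not tracially AF. His algebra $E$ comes from Kirchberg's theorem that every separable exact C$^*$-algebra is a quotient of a subalgebra of the CAR algebra by an AF ideal. We show that an explicit algebra of paths can be used instead. We also recover the Popa algebra which realizes all McDuff factors. The general theory of approximately finite dimensional traces in \cite{brown} is neither used nor reproved here.

\vspace{2mm}

Section 2 fixes notation. Section 3 contains the entire proof of the main theorem. The last two sections are applications: Section 4 gives the exact example, and Section 5 describes all tracial representations of the algebra $A$.

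\section{Preliminaries}

\subsection{Notation}
As in \cite{brown}, the C$^*$-algebras in our statements are separable and unital, and factors have separable preduals. The ambient algebra $E\otimes R$ is of course not norm separable. A trace is a tracial state, $T(A)$ is the set of traces on $A$, and $\pi_\tau$ is the GNS representation on $L^2(A,\tau)$, with cyclic vector $\hat 1$. We write $\odot$, $\otimes$ and $\bar\otimes$ for the algebraic, minimal and von Neumann tensor products. When an algebra has only one trace we call it $\tr$.

An algebra $E$ is {\em residually finite dimensional} if its finite dimensional representations separate points. By separability, countably many unital ones suffice.

The infinite tensor product of any sequence of nontrivial full matrix algebras, taken with respect to their traces, is $R$ \cite{MvN}. We let $R$ act on $L^2(R)$.

\subsection{Ideals}
We will use two standard facts about closed two-sided ideals.
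\begin{enumerate}
\item[(I1)] Every ideal of $E\otimes M_d$ has the form $I\otimes M_d$, with $I$ an ideal of $E$.
\item[(I2)] If $A$ is the closure of an increasing union of C$^*$-subalgebras $A_n$, then every nonzero ideal of $A$ has nonzero intersection with some $A_n$.
\end{enumerate}
For (I1), multiply by matrix units. For (I2), note that a quotient map which is injective on every $A_n$ is isometric on a dense subalgebra.

\section{Embeddings into Popa Algebras}

Let $\mathfrak C$ be a class of C$^*$-algebras, considered up to isomorphism, which is closed under tensoring with matrix algebras and under inductive limits with injective connecting maps.

\begin{thm}[{\cite[Theorem 2.5.1]{brown}}]\label{thm:main}
For every residually finite dimensional $E\in\mathfrak C$ there is a Popa algebra $A\in\mathfrak C$ with the following property. Given $\varepsilon>0$, there is a unital $*$-monomorphism $\rho:E\to A$ such that to each $\tau\in T(E)$ there corresponds $\gamma\in T(A)$ with
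\begin{enumerate}
\item $|\gamma(\rho(x))-\tau(x)|<\varepsilon\|x\|$ for all nonzero $x\in E$, and
\item $\pi_\gamma(A)''\cong R\,\bar\otimes\,\pi_\tau(E)''$.
\end{enumerate}
\end{thm}

Here is the idea. Inside $E\otimes R$, the algebra generated by $E\otimes1$ and a weakly dense UHF subalgebra of $R$ has the right representations, but it inherits the ideals of $E$. So we alter the embedding $x\mapsto x\otimes1$ under a projection of $R$ of small trace, replacing it there by a sum of finite dimensional representations. In norm this is a large change, and it makes the algebra simple. In the strong topology it is a small change, so the weak closure is unaffected.

\subsection{The Construction}
Choose unital representations $\sigma_j:E\to M_{k(j)}$, $j\ge1$, which separate points, with each one repeated infinitely often. Put $F_j=M_{2^j}\otimes M_{k(j)}$ and
$$R=\overline{\bigotimes_{j\ge1}}\,F_j,\qquad D_n=F_1\otimes\cdots\otimes F_n\subset R.$$
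Let $p_j=e_{11}\otimes1\in F_j$, so that $\tr(p_j)=2^{-j}$. We regard $\sigma_j$ as a map into $p_jF_jp_j\cong M_{k(j)}$, so that $\sigma_j(1)=p_j$. We identify $R$ with $1\otimes R\subset E\otimes R$.

For $j\ge n\ge1$ define projections in $R$ by
$$q_{n,j}=(1-p_{n+1})\cdots(1-p_j),\qquad q_n=\inf_j q_{n,j},$$
where $q_{n,n}=1$. The differences $q_{n,j-1}-q_{n,j}=q_{n,j-1}p_j$, for $j>n$, are mutually orthogonal and add up to $1-q_n$. Hence $\tr(1-q_n)\le2^{-n}$. In particular the $q_n$ are nonzero and increase strongly to $1$.

Now define $\rho_n:E\to E\odot R$ by
\begin{equation}\label{eq:rho}
\rho_n(x)=x\otimes q_n+1\otimes\sum_{j>n}q_{n,j-1}\,\sigma_j(x).
\end{equation}
Since $q_{n,j-1}$ commutes with $F_j$, the $j$-th term of the series is a $*$-homomorphism sending $1$ to $q_{n,j-1}p_j$. These projections are orthogonal, so the series converges strongly in $R$ and $\rho_n$ is a unital $*$-homomorphism. It is injective because $q_n\ne0$. Its range commutes with $D_n$, because only the factors $F_j$ with $j>n$ are involved. Splitting off the term $j=n+1$ gives
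\begin{equation}\label{eq:rec}
\rho_n(x)=(1-p_{n+1})\rho_{n+1}(x)+\sigma_{n+1}(x).
\end{equation}

Let $A_n=C^*(\rho_n(E),D_n)$. By (I1), the map $x\otimes d\mapsto\rho_n(x)d$ is an isomorphism of $E\otimes D_n$ onto $A_n$. By \eqref{eq:rec}, $A_n\subset A_{n+1}$. Therefore
$$A=\overline{\bigcup_n A_n}^{\,\|\cdot\|}\subset E\otimes R$$
is separable, unital and a member of $\mathfrak C$.

\subsection{Proof of Theorem \ref{thm:main}}
{\em Simplicity.} By (I2) and (I1), a nonzero ideal of $A$ contains $\rho_n(x)$ for some $n$ and some $x\ne0$. Pick $j>n$ with $\sigma_j(x)\ne0$. The ideal then contains
$$q_{n,j-1}p_j\,\rho_n(x)=q_{n,j-1}\,\sigma_j(x),$$
which is a nonzero elementary tensor in $D_{j-1}\otimes F_j=D_j$. As $D_j$ is a simple unital subalgebra of $A$, the ideal contains $1$.

\vspace{1mm}
{\em Popa's property.} The projection $p=p_{n+1}$ commutes with $D_n$ and with $\rho_{n+1}(E)$. By \eqref{eq:rec}, $p\rho_n(x)=\sigma_{n+1}(x)=\rho_n(x)p$. Thus $p$ commutes with $A_n$, and $pA_np$ lies in the finite dimensional algebra $F=pD_{n+1}p$. Any finite subset of $A$ is within $\varepsilon/2$ of some $A_n$, so $A$ is a Popa algebra.

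\vspace{1mm}
{\em Proof of (1).} For $\tau\in T(E)$ let $\gamma=\gamma_\tau$ be the restriction of $\tau\otimes\tr$ to $A$. By \eqref{eq:rho}, the element $y_n=\rho_n(x)-x\otimes1$ satisfies
\begin{equation}\label{eq:small}
y_n=(1-q_n)\,y_n\,(1-q_n),\qquad\|y_n\|\le2\|x\|.
\end{equation}
Applying $\tau\otimes\tr$ we get
\begin{equation}\label{eq:trace}
|\gamma(\rho_n(x))-\tau(x)|\le2\|x\|\tr(1-q_n)\le2^{1-n}\|x\|.
\end{equation}
So $\rho=\rho_n$ works for all $\tau$ as soon as $2^{1-n}<\varepsilon$.

\vspace{1mm}
{\em Proof of (2).} Let $\Pi=\pi_\tau\otimes\id$ be the representation of $E\otimes R$ on $L^2(E,\tau)\otimes L^2(R)$. Since $q_n\to1$ strongly, \eqref{eq:small} shows that $\Pi(\rho_n(x))\to\pi_\tau(x)\otimes1$ strongly. Hence $\Pi(A)''$ contains $\pi_\tau(E)\otimes1$. It also contains every $1\otimes D_n$, and so
$$\Pi(A)''=\pi_\tau(E)''\,\bar\otimes\,R.$$
The vector $\hat1\otimes\hat1$ is cyclic for this algebra, hence for $\Pi(A)$, and it implements $\gamma$. Thus $\Pi|_A$ is the GNS representation of $\gamma$. \qed

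\begin{rem}\label{rem:expectation}
There is a conditional expectation from $A$ onto each $A_n$. Indeed, write $R=D_n\otimes(D_n'\cap R)$ and apply the state $\tr(q_n\,\cdot\,)/\tr(q_n)$ to the second factor. The resulting slice map $E\otimes R\to E\otimes D_n\cong A_n$ sends $\rho_n(x)d$ to $x\otimes d$.
\end{rem}

\section{An Exact Example}

We write u.c.p.\ for unital completely positive. A trace $\gamma$ on $B$ is {\em weakly approximately finite dimensional} (now usually called amenable) if there are u.c.p.\ maps $\phi_k:B\to M_{m(k)}$ such that
$$\tr(\phi_k(a))\to\gamma(a)\quad\text{and}\quad\|\phi_k(ab)-\phi_k(a)\phi_k(b)\|_2\to0\qquad(a,b\in B).$$
We say that $B$ has {\em comparison} if a projection $e$ is equivalent to a subprojection of a projection $f$ whenever $\gamma(e)<\gamma(f)$ for all $\gamma\in T(B)$. Satisfying the UCT means being KK-equivalent to an abelian C$^*$-algebra. Let $\mathcal Q=\overline{\bigcup M_{n!}}$ be the universal UHF algebra.

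The example has a long list of regularity properties, for which we need the following general results. The algebras in (a)--(c) are separable but need not be unital.

\begin{enumerate}
\item[(a)] Every unital subalgebra $C$ of the unitized cone over a C$^*$-algebra is quasidiagonal. That is, there are u.c.p.\ maps $\varphi_n:C\to M_{l(n)}$ which are asymptotically multiplicative and asymptotically isometric in norm \cite{voiculescu}.

\item[(b)] Nuclear algebras and $\Cr$ are exact. Exactness passes to subalgebras, minimal tensor products, increasing unions and semi-split extensions \cite{kirchberg}, \cite{BO}.

\item[(c)] AF algebras and $\Cr$ satisfy the UCT, and $\mathcal O_2$ is KK-equivalent to $0$ \cite{blackadar}, \cite{cuntz}. The UCT passes to matrix algebras and semi-split extensions. It also passes to the closure of an increasing union of subalgebras, each of which is the range of a conditional expectation. (See \cite[23.10.5]{blackadar} and \cite[Section 2]{MN}.)

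\item[(d)] If $A$ is simple and exact and has a trace, then $A\otimes\mathcal Q$ is approximately divisible and has stable rank one and comparison. If its projections separate its traces, then it has real rank zero and its $K_0$ group has Riesz interpolation. (See \cite[Theorem 1.4 and Corollary 3.15]{BKR}; quasitraces are traces by \cite{haagerup}.)
\end{enumerate}

In view of (d), we do not need $E$ itself to have real rank zero. The cone over $\Cr$ is quasidiagonal, but it has an interval of traces which its projections cannot tell apart. We remove the interior of that interval by letting the paths pass through an algebra with no traces. The subsequent passage from a quasidiagonal algebra to a residually finite dimensional one is the standard extension, also used in \cite[Lemma 4.1]{brown}.

\begin{lem}\label{lem:seed}
Let $G=\Cr\otimes M_2$. There is an exact, residually finite dimensional algebra $E$ satisfying the UCT such that
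\begin{enumerate}
\item the projections of $M_2(E)$ separate the traces of $E$, and
\item there is a surjective $*$-homomorphism $\theta:E\to G$ with a u.c.p.\ splitting.
\end{enumerate}
\end{lem}

\begin{proof}
Let $s_1,s_2$ be the generating isometries of $\mathcal O_2$. Identifying $M_2$ with the span of the $s_is_j^*$, we have $G\subset P:=\Cr\otimes\mathcal O_2$. Put
$$C=\{f\in C([0,1],P):\ f(0)\in\mathbb C1,\ f(1)\in G\}.$$
This is a subalgebra of the unitized cone over $P$, so it is exact and quasidiagonal. Evaluation at the endpoints gives an extension
$$0\to C_0((0,1),P)\to C\to\mathbb C\oplus G\to0,$$
with a u.c.p.\ splitting by linear interpolation. The ideal has $\mathcal O_2$ as a tensor factor, so it is KK-equivalent to $0$, and $C$ satisfies the UCT.

The ideal has no nonzero bounded positive trace, because such a trace would extend to the multiplier algebra, which contains $\mathcal O_2$ unitally. Also $G$ has a unique trace \cite{powers}. The Jordan parts of a bounded hermitian tracial functional are tracial, so every such functional on $C$ is a linear combination of
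$$\omega_0(f)=f(0)\quad\text{and}\quad\omega_1(f)=\tr(f(1)).$$
The column $v(t)=(\sqrt{1-t},\ \sqrt t\,s_1)^{T}$ satisfies $v^*v=1$, so $r=vv^*$ is a projection. It belongs to $M_2(C)$, since $r(0)=\diag(1,0)$ and $r(1)=\diag(0,s_1s_1^*)$. We have $(\omega_0\otimes\Tr)(r)=1$ and $(\omega_1\otimes\Tr)(r)=1/2$.

Take $\varphi=(\varphi_n):C\to\prod M_{l(n)}$ as in (a), and let $J=\bigoplus M_{l(n)}$. Modulo $J$ the map $\varphi$ is a $*$-monomorphism. Hence $E=\varphi(C)+J$ is a residually finite dimensional C$^*$-algebra, and there is a semi-split extension
$$0\to J\to E\to C\to0.$$
So $E$ is exact and satisfies the UCT. Let $\theta$ be the quotient map followed by evaluation at $1$. A u.c.p.\ splitting sends $g\in G$ to the image under $\varphi$ of the path $t\mapsto(1-t)\tr(g)+tg$. This proves (2).

The projection $r$ lifts to a projection in $M_2(E)$: take a self adjoint lift and apply the characteristic function of $[1/2,\infty)$ in each coordinate. Suppose that $\tau,\tau'\in T(E)$ agree on the projections of $M_2(E)$. Since $J$ is the closed span of its projections, $\tau-\tau'$ descends to $C$. It vanishes at $1$, so it is a multiple of $\omega_0-\omega_1$. It also vanishes at $r$, so it is zero. This proves (1).
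\end{proof}

The next theorem comprises Theorem 5.2, Corollary 5.3 and Proposition 8.1 of \cite{brown}.

\begin{thm}\label{thm:exact}
There is a Popa algebra $B$ with the following properties.
\begin{enumerate}
\item $B$ is exact and approximately divisible, satisfies the UCT, and is the closure of an increasing union of residually finite dimensional subalgebras. It has real rank zero, stable rank one and comparison, and $K_0(B)$ is unperforated with Riesz interpolation.
\item $B$ has a trace $\gamma$ for which $\pi_\gamma(B)''$ is the non-hyperfinite factor $L(\mathbb F_2)\bar\otimes R$. In particular, $B$ is not tracially AF.
\item This trace is not weakly approximately finite dimensional.
\end{enumerate}
\end{thm}

\begin{proof}
Apply the construction of Section 3 to the algebra $E$ of Lemma \ref{lem:seed}, and let $B=A\otimes\mathcal Q$. This is a simple algebra, and it is the closure of the union of the subalgebras $B_n=A_n\otimes M_{n!}$, each a matrix algebra over $\rho_n(E)$. The projection $p_{n+1}\otimes1$ commutes with $B_n$ and compresses it into $p_{n+1}D_{n+1}p_{n+1}\otimes M_{n!}$. So $B$ is a Popa algebra.

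(1) Exactness follows from (b), and the UCT from (c) and Remark \ref{rem:expectation}. Suppose two traces on $B$ agree on all projections. Since $\rho_n(E)\otimes M_2\subset B$, Lemma \ref{lem:seed} shows that they agree on $\rho_n(E)$, and hence on $B_n$, for every $n$. Thus projections separate traces and all of (d) applies. The ordered group $K_0(B)$ is the limit of copies of $K_0(A)$ under multiplication by $2,3,4,\ldots$, so it is unperforated.

(2) Let $\tau=\tr\circ\,\theta$ and $\gamma=\gamma_\tau\otimes\tr$. By Section 3,
$$\pi_\gamma(B)''\cong(L(\mathbb F_2)\otimes M_2)\,\bar\otimes\,R\,\bar\otimes\,R\cong L(\mathbb F_2)\,\bar\otimes\,R.$$
This factor has a conditional expectation onto the non-injective algebra $L(\mathbb F_2)$, so it is not hyperfinite. We conclude as in the introduction of \cite{brown:unique}. If $B$ were tracially AF \cite{lin}, then the projection in Definition \ref{def:popa} could be chosen with $\gamma(1-p)<\varepsilon$. Every finite subset of $B$, and therefore of $\pi_\gamma(B)''$, would then be arbitrarily close in 2-norm to a finite dimensional subalgebra. By \cite{MvN} the factor would be hyperfinite.

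(3) We use the familiar obstruction coming from the minimal tensor norm, which goes back to Connes \cite{connes}. Let $u_1,\dots,u_4\in\Cr$ be the generators and their inverses. Fell's absorption principle \cite{BO} and Kesten's computation \cite{kesten} give
$$\Big\|\sum u_i\otimes\overline{u_i}\Big\|=\Big\|\sum u_i\Big\|=2\sqrt3.$$
For any u.c.p.\ map $\Psi:\Cr\to M_m$ it follows that
\begin{equation}\label{eq:kesten}
\sum\tr\big(\Psi(u_i)\Psi(u_i)^*\big)\le\Big\|\sum\Psi(u_i)\otimes\overline{\Psi(u_i)}\Big\|\le2\sqrt3.
\end{equation}
The first inequality holds because the middle term is the norm of $z\mapsto\sum\Psi(u_i)z\Psi(u_i)^*$ on $L^2(M_m,\tr)$. The second holds because $\Psi\otimes\overline\Psi$ is contractive.

By Lemma \ref{lem:seed} there is a u.c.p.\ map $\psi:\Cr\to E$ with $\theta(\psi(u))=u\otimes1$. Put $b_i=\rho_4(\psi(u_i))\in A\subset B$. Since $\tau(\psi(u_i)\psi(u_i)^*)=1$, the estimate \eqref{eq:trace} gives $\gamma(b_ib_i^*)\ge7/8$. If $\gamma$ were weakly approximately finite dimensional, with maps $\phi_k$, we could apply \eqref{eq:kesten} to $\Psi=\phi_k\circ\rho_4\circ\psi$ and let $k\to\infty$. This would give
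$$7/2\le\sum\gamma(b_ib_i^*)\le2\sqrt3,$$
which is false.
\end{proof}

\section{Tracial Representations}

We return to an arbitrary residually finite dimensional $E$ and the algebra $A$ of Section 3. The traces $\gamma_\tau$ turn out to be the only ones. An analogous statement for Villadsen algebras, that sparse point evaluations do not change the trace simplex, is \cite[Lemma 4.1]{ELN}.

\begin{prop}
The map $\tau\mapsto\gamma_\tau$ is an affine homeomorphism of $T(E)$ onto $T(A)$. Hence the von Neumann algebras generated by the tracial GNS representations of $A$ are exactly the algebras $\pi_\tau(E)''\bar\otimes R$ with $\tau\in T(E)$.
\end{prop}

\begin{proof}
The map is affine, it is continuous because $\bigcup A_n\subset E\odot R$, and it is injective by \eqref{eq:trace}. As $T(E)$ is compact, only surjectivity remains.

Let $\gamma\in T(A)$. By \eqref{eq:rec}, $\rho_n(x)-\rho_{n+1}(x)$ lies in $p_{n+1}Ap_{n+1}$. Moreover $\gamma(p_{n+1})=2^{-n-1}$, because $D_{n+1}$ has a unique trace. Hence $\|\gamma\circ\rho_n-\gamma\circ\rho_{n+1}\|\le2^{-n}$, and the traces $\gamma\circ\rho_n$ converge in norm to some $\tau\in T(E)$. By \eqref{eq:trace}, so do the traces $\gamma_\tau\circ\rho_n$. The restriction of $\gamma-\gamma_\tau$ to $A_n\cong E\otimes D_n$ is
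$$(\gamma\circ\rho_n-\gamma_\tau\circ\rho_n)\otimes\tr,$$
whose norm tends to $0$. Since the $A_n$ increase, $\gamma=\gamma_\tau$.
\end{proof}

We end with Brown's universal example, deduced as in \cite{brown}.

\begin{cor}[{\cite[Theorem 8.4]{brown}}]
There is a single Popa algebra which embeds as a weakly dense subalgebra of every McDuff factor.
\end{cor}

\begin{proof}
Take $E=C^*(\mathbb F_\infty)\subset C^*(\mathbb F_2)$, which is residually finite dimensional by \cite{choi}. A McDuff factor $M$ is generated by countably many unitaries, so $M\cong\pi_\tau(E)''$ for some $\tau\in T(E)$. Then $\pi_{\gamma_\tau}(A)''\cong M\bar\otimes R\cong M$, and $\pi_{\gamma_\tau}$ is faithful because $A$ is simple.
\end{proof}

\end{document}
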